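\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\aaa}{{\cal A}}
\newcommand{\kk}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\iv}{^{-1}}

\begin{document}

\title{Groups with small CAT(0) defect and the conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The defect of a metric space is the error in the Bruhat--Tits
inequality on sets of diameter $r$. It is $o(r^2)$ exactly when all
asymptotic cones of the space are CAT(0). We show that, up to a
constant factor, $r^2/\log r$ is the defect at which the conjugacy
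problem becomes undecidable. Every group acting geometrically on a
space of defect at most $10^{-13}r^2/\log r$ has decidable conjugacy
problem. On the other hand, there is a multiple HNN extension of a free
group with undecidable conjugacy problem which acts geometrically on a
proper (non-geodesic) space of defect $O(r^2/\log r)$.
\end{abstract}

\tableofcontents

\section{Introduction}

By a criterion going back to Bruhat and Tits \cite{BT}, a complete
metric space is CAT(0) if and only if for every two points $x,y$ there
is a point $m$ such that the inequality
\begin{equation}\label{cn}
d(z,m)^2\le \tfrac12 d(z,x)^2+\tfrac12 d(z,y)^2-\tfrac14 d(x,y)^2+E
\end{equation}
holds with $E=0$ for all $z$. We allow an error that depends on the
scale.

\begin{df}
Let $d(x,y)\le r$. A point $m$ is an {\em $(r,E)$-midpoint} of $x,y$ if
(\ref{cn}) holds for all $z$ with $d(z,x)\le r$ and $d(z,y)\le r$. A
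metric space has {\em defect at most $E(r)$} if, for all sufficiently
large $r$, any two points at distance at most $r$ have an
$(r,E(r))$-midpoint.
\end{df}

Passing to ultralimits in (\ref{cn}), one sees that the defect is
$o(r^2)$ if and only if all asymptotic cones are CAT(0), that is, the
space is asymptotically CAT(0) in the sense of Kar \cite{Kar}.

We call an isometric action of a group $G$ on a metric space {\em
geometric} if, for a base point $o$, the sets $\{g\mid d(o,go)\le R\}$
are finite and the whole space is within bounded distance from $Go$.
All logarithms are binary. Here is our main result.

\begin{theorem}\label{main}
{\rm (a)} Let a group $G$ act geometrically on a metric space of defect
at most $10^{-13}r^2/\log r$. Then $G$ is finitely presented, its Dehn
function is polynomially bounded, and its conjugacy problem is
decidable. Conjugate elements of length at most $n$ are conjugate by an
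element of length $\exp(O(n^{5/2}))$.

{\rm (b)} There is a finitely presented multiple HNN extension of a
free group which has undecidable conjugacy problem and acts
geometrically on a proper metric space of defect $O(r^2/\log r)$. Its
Dehn function is $n^2\log n$.
\end{theorem}

Kar \cite{Kar} showed that a geodesic space is asymptotically CAT(0) if
and only if triangles with vertices in a ball of radius $r$ satisfy the
CAT(0) comparison up to an additive error $f(r)=o(r)$. The defect of
such a space is at most $2rf(r)+f(r)^2$. So we obtain

\begin{cor}\label{cor}
If $G$ acts geometrically on a geodesic space with $f(r)=o(r/\log r)$,
then $G$ has decidable conjugacy problem.
\end{cor}

\begin{rk}\label{scope}
Theorem \ref{main} locates the threshold in the class of all metric
spaces. The metric in part (b) is not geodesic; we only know that
$d(o,go)$ lies between constant multiples of $|g|/\log^3(|g|+2)$ and
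$|g|$. In the definition of an asymptotically CAT(0) {\em group}, the
space is required to be geodesic \cite{Kar} or roughly geodesic
\cite{DMS}. For these narrower classes we prove only the positive half.
We do not know whether they contain groups with undecidable conjugacy
problem.
\end{rk}

The theorem addresses the question of how much non-positive curvature
is needed to solve the conjugacy problem. The problem is decidable in
hyperbolic, biautomatic and CAT(0) groups, and more generally in
semihyperbolic groups \cite{Gro,GS,AB}. It can be undecidable in
combable groups \cite{Bri}. Ol'shanskii and Sapir \cite{OS1} looked for
the borderline in terms of Dehn functions. They found it at $n^2\log n$
for multiple HNN extensions of free groups, and suggested that the same
might hold for all groups. Later they constructed a group with
quadratic Dehn function and undecidable conjugacy problem \cite{OS2}.
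Thus no bound on the Dehn function weaker than hyperbolicity works for
all groups. Theorem \ref{main} shows that a threshold valid for all
groups does exist for the defect. It is again logarithmic, and it is
again attained by a group with Dehn function $n^2\log n$. In contrast
with \cite{OS1}, no assumption of effective convergence is needed.

The existence of HNN extensions with Dehn function $n^2\log n$ and
undecidable conjugacy problem is due to \cite{OS1}; the new point in
part (b) is the metric. Spaces of small defect include the bolic spaces
of Kasparov and Skandalis \cite{KS}, and mapping class groups with the
metrics of Durham, Minsky and Sisto \cite{DMS}. Kar \cite{Kar} proved
that asymptotically CAT(0) groups have decidable word problem and
finitely many conjugacy classes of finite subgroups.

The classical solution of the conjugacy problem uses convexity of the
displacement function of an element $u$ along a geodesic. When the
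errors are as large as ours, this gives nothing. Instead we start with
a high power $u^{2^s}$, for which the errors are relatively small, and
extract square roots $s$ times, moving the whole path at each step.

In part (b) we borrow from \cite{OS1} the idea of slowing a machine
down by a binary counter. We replace $S$-machines by machines whose
rules, with two exceptions, preserve lengths of words. Then each region
of the universal cover becomes a CAT(0) square complex after we insert
some extra walls, and the main task is to count these walls.

Section \ref{why} contains the proof of part (a). The machine and its
group are defined in Section \ref{machine}. The walls are counted in
Section \ref{walls}, and the metric is constructed in Section
\ref{upper}. In Section \ref{end} we find the Dehn function.

\section{Why $r^2/\log r$?}\label{why}

Here is an informal explanation. Suppose that the defect is
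$cr^2/\log r$, and that a shortest conjugator of two short elements has
length $h$. Extracting a square root at the scale $2^i$ costs a factor
$1+O(c/i)$, and there are about $\log h$ scales. So the two elements
are connected through conjugates of length $(\log h)^{O(c)}$. If $c$ is
small, there are far fewer than $h$ such conjugates, and the conjugator
can be shortened.

We turn to the proof. In this section, $G$ acts geometrically on a
space $X$ of defect at most $10^{-13}r^2/\log r$. We fix $r_0\ge2$ such
that the required midpoints exist for $r\ge r_0$, and $\delta$ such
that every point is within distance $\delta$ from $Go$. We write
$D(x,y)=d(x,y)^2$. The letter $C$ stands for various constants
depending only on the action.

\begin{lemma}\label{convex}
Let $r\ge r_0$ and $10^{-13}r^2/\log r\le E\le r^2/100$. Let the
distances between the points $x,y,x',y'$ be at most $r/2$, and let
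$m,m'$ be $(r,E)$-midpoints of $x,y$ and of $x',y'$. Then

{\rm (1)} $D(x,m)\le \frac14D(x,y)+E$;

{\rm (2)} $D(m,m')\le\frac14D(x,y')+2E$ provided $y=x'$;

{\rm (3)} $D(m,m')\le \frac12D(x,x')+\frac12D(y,y')+4E$.
\end{lemma}

\proof Part (1) is (\ref{cn}) with $z=x$. It gives $d(x',m')\le r/2$,
so $m'$ is within distance $r$ from $x$ and $y$. Apply (\ref{cn}) to
$m$ with $z=m'$, and then to $m'$ with $z=x$ and $z=y$. We get
$$4D(m,m')\le D(x,x')+D(y,y')+D(x,y')+D(y,x')-D(x,y)-D(x',y')+8E.$$
This implies (2). The same inequality for midpoints of the pairs $x,y'$
and $y,x'$ shows that
$$0\le D(x,x')+D(y,y')+D(x,y)+D(x',y')-D(x,y')-D(y,x')+8E.$$
The sum of the two inequalities gives (3).
\endproof

The next lemma is the usual subdivision argument. We include it because
$X$ need not be geodesic.

\begin{lemma}\label{fp}
The group $G$ is finitely presented, its Dehn function is polynomially
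bounded, and $|g|\le C(1+d(o,go))^2$ for all $g\in G$.
\end{lemma}

\proof By (\ref{cn}), for two points at distance $\rho\ge r_0$ there is
a point within distance $0.51\rho$ from both. Iterating, we join them
by a chain of at most $C(1+\rho)^2$ steps of size at most $r_0$.
Replace the points of the chain by nearby points of $Go$. We see that
the finite set $\{g\mid d(o,go)\le r_1\}$, where $r_1=r_0+2\delta$,
generates $G$, and that the estimate for $|g|$ holds.

A word of length $n$ equal to $1$ gives a closed chain with steps at
most $r_1$. Triangulate an $n$-gon by diagonals. We get a map from the
vertices of a triangulated disc to $X$ such that all triangles have
diameters at most $\rho=nr_1$.

Suppose that $\rho\ge1000r_1$, and put $r=2\rho$, $E=r^2/1000$.
Subdivide each triangle into four using $(r,E)$-midpoints. For a
boundary edge we take one of its ends as a midpoint; this is allowed
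because $rr_1+r_1^2/4\le E$. By Lemma \ref{convex}(1),(2), the new
triangles have diameters at most $0.51\rho$, and the boundary chain is
unchanged up to repetitions.

After $O(\log n)$ rounds we have polynomially many triangles of
diameter at most $1000r_1$. Move their vertices to $Go$ and join them
by geodesics in the Cayley graph. This decomposes our word into
polynomially many relations of bounded length.
\endproof

Fix $u\in G$. We say that a point $x$ is {\em $(k,L)$-good} if
$$d(x,u^kx)\le L\quad\hbox{and}\quad d(x,u^jx)\le 1000L\ \hbox{ for }
0\le j\le k.$$
A {\em $(k,L)$-chain} is a finite sequence of $(k,L)$-good points in
which consecutive points are at distance at most $L$.

\begin{lemma}\label{root}
Let $k\ge2$ be even and $L\ge r_0$. If two $(k/2,L/2)$-good points are
joined by a $(k,L)$-chain, then they are joined by a $(k/2,L')$-chain,
where
$$L'=\frac L2\Bigl(1+\frac1{10\log L}\Bigr).$$
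\end{lemma}

\proof Put $R=1000L$, $r=20R$, and $E=10^{-13}r^2/\log r$. Then
\begin{equation}\label{E}
E\le 4\cdot10^{-5}L^2/\log L.
\end{equation}
All midpoints below are $(r,E)$-midpoints. Isometries take midpoints to
midpoints.

{\bf Step 1.} We show that for every $(k,L)$-good point $x$ there is a
point $x^*$ with $d(x,x^*)\le1.2R$ and
\begin{equation}\label{star}
D(x^*,u^{k/2}x^*)\le \tfrac14L^2+130E,\qquad
D(x^*,u^jx^*)\le\tfrac14R^2+130E\quad(0\le j\le k/2).
\end{equation}

We imitate the construction of a circumcenter. Let
$\rho(y)=\max_{0\le j<k}d(y,u^jx)$. Since $d(u^jx,u^{j+k}x)\le L$ for
all integers $j$, we have $\rho(u^iy)\le\rho(y)+L$ for $0\le i\le k$.
If $\rho(y)\le R$, it follows that $d(y,u^iy)\le 3R$ for these $i$. So
Lemma \ref{convex} applies to the points $y,u^iy,u^jy,u^{i+j}y$
whenever $0\le i,j\le k$.

Start with $y=x$, so that $\rho(y)\le R$. If $d(y,u^iy)>R/4$ for some
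$0\le i\le k$, replace $y$ by a midpoint $m$ of $y,u^iy$. By (\ref{cn})
with $z=u^jx$,
$$\rho(m)^2\le(\rho(y)+L)^2-\tfrac1{64}R^2+E\le\rho(y)^2-\tfrac1{128}R^2.$$
By Lemma \ref{convex}(3), $D(m,u^km)\le D(y,u^ky)+4E$. Hence the
process stops after at most $128$ replacements, at a point $y$ with
$$d(x,y)\le R,\qquad D(y,u^ky)\le L^2+512E,\qquad
d(y,u^iy)\le R/4\quad(0\le i\le k).$$
Let $x^*$ be a midpoint of $y,u^{k/2}y$. Parts (1), (2) and (3) of
Lemma \ref{convex} give, respectively, $d(y,x^*)\le0.2R$ and the two
inequalities (\ref{star}).

{\bf Step 2.} Let $x_0,\dots,x_n$ be the given chain, and consider the
sequence $x_0,x_0^*,x_1^*,\dots,x_n^*,x_n$. All its terms satisfy
(\ref{star}), and its steps are at most $3R$.

Insert a midpoint between every two consecutive terms, and repeat this
operation, $13$ times in all. By Lemma \ref{convex}(3), each round adds
at most $4E$ to the right-hand sides of (\ref{star}). So $130E$ gets
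replaced by $182E$. By Lemma \ref{convex}(1), the squares of the final
steps are at most $9R^2/4^{13}+2E\le L^2/4$. Finally, (\ref{E}) gives
$L^2/4+182E\le (L')^2$. Therefore the resulting sequence is a
$(k/2,L')$-chain.
\endproof

{\em Proof of Theorem \ref{main}(a).} Let $u,v$ be conjugate elements
of length at most $n$. Let $g$ be a shortest element with
$g\iv ug=v$, and let $h=|g|$. We may assume that $n\ge1$ and $h\ge 2$.
Put
$$w=\max(r_0,\,d(o,uo),\,d(o,vo))\le Cn.$$
The element $u$ moves both $o$ and $go$ by at most $w$. So these two
points are $(k,L)$-good whenever $L\ge kw$.

Let $s\ge1$ be minimal with $2^sw\ge d(o,go)$. Then $s\le C\log h$, and
the pair $o,go$ is a $(2^s,L_s)$-chain for $L_s=2^sw$. Applying Lemma
\ref{root} repeatedly, we join $o$ and $go$ by $(2^i,L_i)$-chains for
$i=s-1,\dots,0$. Here $L_i\ge2^iw$, so the lemma remains applicable and
$\log L_i\ge i$. Consequently
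$$L_0\le w\prod_{i=1}^s\Bigl(1+\frac1{10i}\Bigr)\le 2ws^{1/10}.$$

Replace the points of the last chain by nearby points $g_io$, where
$g_0=1$ and the last $g_i$ is $g$. By Lemma \ref{fp}, all elements
$g_i\iv g_{i+1}$ and $g_i\iv ug_i$ have lengths at most $CL_0^2$. The
element $g$ is the product of the $g_i\iv g_{i+1}$. If
$g_i\iv ug_i=g_j\iv ug_j$ for some $i<j$, then the product still
conjugates $u$ to $v$ after we delete the factors number
$i,\dots,j-1$. After all such deletions at most $\exp(CL_0^2)$ factors
remain. Thus
$$\log h\le CL_0^2\le Cw^2(\log h)^{1/5},$$
whence $\log h\le Cn^{5/2}$. The word problem is decidable by Lemma
\ref{fp}, so the conjugacy problem is decidable as well. \qed

\section{The machine}\label{machine}

\subsection{Rules and computations}

Let $F$ be the free group on a finite alphabet $\aaa$. A labeling of
the edges of a directed graph by letters of $\aaa$ is {\em folded} if
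no two edges with the same label share their initial vertex or their
terminal vertex.

A {\em rule} $\theta$ is a finite connected directed graph $Y_\theta$
with two folded labelings, called {\em bottom} and {\em top}. We allow
one exception: a single edge which is not a loop may have empty bottom
label. In that case the bottom labeling must become folded when this
edge is contracted. Reduced paths in $Y_\theta$ have reduced labels,
and both labelings embed $\pi_1(Y_\theta)$ in $F$.

Given a finite set of rules, attach the cylinders
$Y_\theta\times[0,1]$ to the rose on $\aaa$, using the bottom labeling
at $0$ and the top labeling at $1$. We get an aspherical $2$-complex
$K$. Its fundamental group $G$ is a multiple HNN extension of $F$.

If a reduced path in $Y_\theta$ has bottom label $W$ and top label
$W'$, we say that $\theta$ takes $W$ to $W'$, and that $\theta\iv$
takes $W'$ to $W$. A sequence $W_0\to\dots\to W_t$ of such steps is a
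{\em computation} of length $t$. {\em Cyclic computations} are defined
in the same way, using cyclic words and cyclically reduced closed
paths. By the conjugacy theorem for HNN extensions (see
\cite[Chapter IV]{LS}), two non-empty cyclically reduced words over
$\aaa$ are conjugate in $G$ if and only if they are connected by a
cyclic computation.

\subsection{Three Turing machines}

Fix a recursively enumerable non-recursive set
$\kk\subset\{2,3,\dots\}$. A {\em standard type} is a word
$\tau=qa^Npb^k$ with $N,k\ge2$. Let $n=N+k+2$ be its length.

We need three deterministic Turing machines $M_0,M_1,M_2$. Each of them
works within $n$ cells and sees $\tau$ on a read-only track. The
machines $M_0$ and $M_1$ are {\em clocks}: they run a binary counter
through all $2^N$ values and then accept. The machine $M_2$ simulates a
fixed machine recognizing $\kk$ on the input $k$, and gives up if it
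runs out of space.

Encode configurations by words of length $n$ over a finite alphabet
$\Sigma$, which also contains two extra symbols $0$ and $1$. Define
$\Phi_j^\tau\colon\Sigma^n\to\Sigma^n$ as follows. It sends $0^n$ to
the initial configuration of $M_j$, accepting configurations to $1^n$,
and any other configuration to its successor, if there is one. It fixes
all remaining words, including $1^n$. The triples
$(\tau,x,\Phi_j^\tau(x))$, written on three tracks, form a regular
language.

Let $T_j(N,k)\le\infty$ be the number of iterations of $\Phi_j^\tau$
needed to get from $0^n$ to $1^n$. It is at most $|\Sigma|^n$ if it is
finite. We have:
\begin{itemize}
\item $2^N\le T_j(N,k)<\infty$ for $j=0,1$;
\item if $k\in\kk$, then $T_2(N,k)<\infty$ for all large $N$;
\item if $k\notin\kk$, then $T_2(N,k)=\infty$ for all $N$.
\end{itemize}

\subsection{The list of rules}

Let $\Gamma$ be a sufficiently large finite vector space over $\FF_3$.
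We regard $\Sigma$ as a subset of $\Gamma$. A letter of $\aaa$ is a
tuple $(\sigma;x,y,z;J)$. Here $\sigma\in\{a,b,p,q\}$ is its {\em
type}, $x,y,z\in\Gamma$ are the entries of its three {\em tracks}, and
$J$ is one of ten {\em states}
$$A_0,\ A_1,\ B_0,\ B_1,\qquad U_j,\ V_j\quad(j=0,1,2).$$
Letters of types $p,q$ are {\em heavy}, and the others are {\em light}.
The type of a word is the sequence of the types of its letters, with
their signs and without cancellation.

The $x$-track is {\em locked} in the states $U_j$, and the $y$-track is
locked in the states $V_j$. In all other cases a track is {\em free}.

\medskip

{\bf Guessing rules.} There is one such rule for every state $J$, every
track that is free in $J$, and every $e\in\Gamma$. Its vertex set is
$\Gamma$. Let $s\in\Gamma$, and let $\ell$ be a letter of state $J$
with entry $\xi$ on the chosen track. Then there is an edge starting at
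$s$ with bottom label $\ell$. Its top label is obtained from $\ell$ by
replacing $\xi$ with $\xi+s$. It ends at $\xi-s+e$ if $\ell$ has type
$q$, and at $\xi-s$ otherwise.

Any two of the vectors $s,\xi,\xi+s,\xi-s$ determine the others, so
both labelings are folded. This is a variant of the bireversible
automata of \cite{BDR,SS}; for the relation of such automata to square
complexes see \cite{GM}.

\medskip

{\bf Tests.} Consider the {\em type graph}
\begin{equation}\label{type}
0\xrightarrow{q}1\xrightarrow{a}2\xrightarrow{a}3\xrightarrow{p}4
\xrightarrow{b}5\xrightarrow{b}6,
\end{equation}
with an additional $a$-loop at $2$ and $b$-loop at $5$. Its directed
paths from $0$ to $6$ spell the standard types.

Let $\LL$ be a non-empty regular language of triples $(\tau,x,y)$,
where $\tau$ is a standard type and $x,y\in\Sigma^{|\tau|}$. Take the
product of an automaton for $\LL$ with (\ref{type}), and delete
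everything that lies on no accepting path. Then identify all vertices
over $0$ and $6$ to a single vertex. From now on we also identify $0$
with $6$ in (\ref{type}).

Assign distinct vectors $z\in\Gamma$ to the edges. This is possible
because the automaton does not depend on $\Gamma$. An edge that reads
$(\sigma,x,y)$ gets the bottom label $(\sigma;x,y,z;J)$ and the top
label $(\sigma;x,y,z;J')$. The resulting rule is the {\em test} $\LL$
from $J$ to $J'$.

Put $(J_j,J_j')=(A_j,B_j)$ for $j=0,1$, and $(J_2,J_2')=(A_0,A_1)$. For
each $j$ we include four tests:
\begin{itemize}
\item the {\em entrance} $x=y=0^n$, from $J_j$ to $U_j$;
\item $y=\Phi_j^\tau(x)$, from $U_j$ to $V_j$;
\item $x=y$, from $V_j$ to $U_j$;
\item the {\em exit} $x=y=1^n$, from $U_j$ to $J_j'$.
\end{itemize}

{\bf Growth rules.} There are two of them, $\gamma_0$ and $\gamma_1$.
The graph of $\gamma_i$ is a directed triangle with consecutive edges
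$q,c,p$, together with a loop $a$ at the end of $c$ and a loop $b$ at
the end of $p$. An edge $\sigma\in\{a,b,p,q\}$ has bottom label
$(\sigma;0,0,0;B_i)$ and top label $(\sigma;0,0,0;A_i)$. The edge $c$
has empty bottom label and top label $(a;1,0,0;A_i)$.

Thus $\gamma_i$ inserts a light letter after each $q$-letter. Note that
the vertex between $q$ and $c$ has valence $2$. All other rules
preserve the types of words.

\medskip

From now on $K$ and $G$ are the complex and the group defined by this
list.

\subsection{Properties of the machine}

\begin{lemma}\label{guess}
Let $W$ be a positive cyclic word of length $n$ in a state $J$, with
exactly one $q$-letter. Then the contents of a free track of $W$ can be
changed arbitrarily by $n$ guessing rules (without using their
inverses).
\end{lemma}

\proof Read $W$ so that its $q$-letter is the last one. Starting from
any vertex $s$, we get a path with bottom label $W$, and we can choose
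$e$ so that this path is closed.

Regard the track as an element $\xi\in\Gamma\otimes\FF_3[t]/(t^n)$. The
vertices along the path are the coefficients of $(s+t\xi)/(1+t)$. So
the rule acts by
$$\xi\mapsto f\xi+\frac{s}{1+t},\qquad f=1+\frac t{1+t}.$$
After $n$ rules we obtain $f^n\xi+(1+t)\iv\sum_{i<n}s_if^i$ with
arbitrary $s_i\in\Gamma$. It remains to note that $1,f,\dots,f^{n-1}$
is a basis of $\FF_3[t]/(t^n)$.
\endproof

A {\em passage through $M_j$} is a computation which begins with the
entrance of $M_j$, ends with its exit, and stays in the states
$U_j,V_j$ in between.

\begin{lemma}\label{pass}
Let $\tau=qa^Npb^k$ be a standard type of length $n$.

{\rm (1)} Every passage through $M_j$ of cyclic words of type $\tau$,
or of ordinary words of type $\tau q$, has length at least $T_j(N,k)$.
In particular, there are no such passages if $T_j(N,k)=\infty$.

{\rm (2)} If $T_j(N,k)<\infty$, then any cyclic word of type $\tau$ in
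the state $J_j$ can be taken to any cyclic word of type $\tau$ in the
state $J_j'$ by $O(nT_j(N,k))$ rules, without using inverses.
\end{lemma}

\proof (1) Look at the locked track of the subword of type $\tau$.
Guessing rules do not change it. A test between $U_j$ and $V_j$ either
keeps it or replaces it by its image or a preimage under
$\Phi_j^\tau$. Since $1^n$ is fixed by $\Phi_j^\tau$, the number of
iterations needed to take this track to $1^n$ changes by at most $1$ at
each step. This number is $T_j(N,k)$ at the entrance and $0$ at the
exit.

(2) Follow the orbit of $0^n$. Before each test, use Lemma \ref{guess}
to write the required words on the free tracks, including an accepting
path on the $z$-track. After the exit, use that lemma again.
\endproof

Let $u_k$ and $v_k$ be the words of type $qa^2pb^k$ with all tracks
zero, in the states $A_0$ and $A_1$ respectively.

\begin{lemma}\label{conj}
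For $k\ge 2$, the words $u_k$ and $v_k$ are conjugate in $G$ if and
only if $k\in\kk$. Hence $G$ has undecidable conjugacy problem.
\end{lemma}

\proof A passage through the clock $M_i$, followed by $\gamma_i$,
returns to the state $A_i$ and increases $N$ by $1$. So by Lemma
\ref{pass}(2), for every $N\ge2$, the words $u_k$ and $v_k$ are
conjugate to words of type $qa^Npb^k$ in the states $A_0$ and $A_1$. If
$k\in\kk$ and $N$ is large, these two words are connected through
$M_2$.

Conversely, all words in a cyclic computation starting with $u_k$ have
types $qa^Npb^k$ with $N\ge0$. To reach the state $A_1$, the
computation must contain a passage through $M_2$. There the type is
standard, and $k\in\kk$ by Lemma \ref{pass}(1).
\endproof

The {\em growth} of a computation is the number of growth rules in it
minus the number of their inverses.

\begin{lemma}\label{slow}
Let $W_0\to\dots\to W_t$, $t\ge1$, be a computation. Suppose that every
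$W_i$ starts with a positive $q$-letter, ends with a heavy letter, and
contains exactly three heavy letters. Then the absolute value of the
growth is at most $\log t+1$.
\end{lemma}

\proof Reversing the computation if necessary, we may assume that its
growth $\rho$ is at least $2$. Consider the first step at which the
growth of an initial part reaches $\rho$. The preceding step that
involves a growth rule or its inverse raises the growth from $\rho-2$
to $\rho-1$. Between these two steps the type does not change, and the
state goes from $A_0$ or $A_1$ to $B_0$ or $B_1$. So this part of the
computation contains a passage through a clock.

Let us find the type of the words in this passage. A growth rule
applies to a word of this type. So the initial $q$ is followed either
by $a^Np$ with $N\in\Z$, or by $a^Nq\iv$ with $N\ne0$. A test applies
as well, so the type can be read along a path in (\ref{type}). This
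leaves only $a^Np$ with $N\ge2$. In the same way, $p$ is followed by
$b^kq$ with $k\ge2$. By Lemma \ref{pass}(1), $t\ge2^N$.

The types and signs of the heavy letters never change. So each growth
rule in our computation adds exactly one letter between the first two
heavy letters. Hence $N\ge\rho-1$.
\endproof

\section{Walls}\label{walls}

\subsection{A square complex}

Let $X$ be the universal cover of $K$. It projects onto the
Bass--Serre tree $T$. Over a vertex $v$ lies a copy $X_v$ of the Cayley
tree of $F$. Over an edge $e$ lies a strip $X_e\times[0,1]$, where the
tree $X_e$ is the universal cover of some $Y_\theta$. We write $e^-$
and $e^+$ for the bottom and top ends of $e$. Choose a {\em height}
function $\eta$ on the vertices of $T$ such that $\eta(e^+)-\eta(e^-)$
is $1$ for growth rules and $0$ for the other rules.

Fix a finite subtree $S\subset T$ with $|S|\ge1$ edges, and let $X_S$
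be its preimage in $X$. The cells of $X_S$ are squares, except for the
triangles coming from the edges $c$. We shall remove this exception.

A {\em $q$-band} $Q$ is an equivalence class of $q$-edges of $X_S$,
where the bottom and the top of a cell are declared equivalent. It runs
over a subtree of $S$, with one edge over each vertex of this subtree.
Let $\eta_Q$ be the maximum of $\eta$ on the subtree. Subdivide the
edge of $Q$ lying over $v$ into a {\em core} followed by
$\eta_Q-\eta(v)$ {\em hidden} edges. Doing this for all $q$-bands, we
obtain trees $\hat X_v$. Subdivide $X_e$ in the same way as its image
in $X_{e^+}$, and call the result $\hat X_e$.

The tree $\hat X_e$ embeds simplicially in $\hat X_{e^+}$ and in
$\hat X_{e^-}$. Only the bottom of a growth rule needs a comment. There
a subdivided $q$-edge of $\hat X_e$ and the following $c$-edge form a
path without interior branch points. We map this path isomorphically
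onto the corresponding subdivided $q$-edge of $\hat X_{e^-}$, which has
exactly one more hidden edge.

Glue the products $\hat X_e\times[0,1]$ to the trees $\hat X_v$ by
these embeddings. We get a square complex $\hat X$ which contains all
vertices of $X_S$. It is glued from products of trees along convex
subsets, so it is CAT(0) \cite[Chapter II.11]{BH}. The same is true if
its hyperplanes are given arbitrary positive widths.

By a {\em wall} we mean a hyperplane of $\hat X$ dual to edges of the
trees $\hat X_v$. Walls are pairwise disjoint. Each of them separates
$\hat X$ and projects injectively onto a subtree of $S$. A wall is {\em
heavy} if it is dual to cores or to $p$-edges, and {\em light}
otherwise. A light wall is {\em mortal} if it crosses a $c$-edge of
some $\hat X_e$. The wall through a hidden edge is always mortal: if we
follow the band towards a vertex of height $\eta_Q$, every hidden edge
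turns into a $c$-edge on the way.

\subsection{Counting mortal walls}

\begin{lemma}\label{count}
Let $x,y$ be vertices of $X_S$ separated by $h$ heavy walls. Then the
number of mortal walls separating them is at most
$$6|S|+h(\log|S|+2).$$
\end{lemma}

\proof The walls separating $x$ from $y$ are disjoint, so they are
linearly ordered: $H_1,\dots,H_m$. Suppose that $H_i$ and $H_j$, $i<j$,
both meet one of the trees $\hat X_e$ or $\hat X_v$. A wall meets such
a tree at most once. Hence the geodesic between $H_i$ and $H_j$ in this
tree crosses exactly the walls separating $H_i$ from $H_j$, and these
are $H_{i+1},\dots,H_{j-1}$. So the edges of $\hat X_e$ crossed by the
walls $H_i$ form a segment $I_e$, possibly empty.

An {\em event} is a pair $(e,H)$, where $e$ is an edge of $S$ and $H$
is the wall through a $c$-edge of $I_e$. Every mortal wall separating
$x$ from $y$ occurs in some event. Given an event, let $H'$ be the wall
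through the core of the $q$-edge preceding this $c$-edge. Only hidden
edges lie between $H'$ and $H$ in $\hat X_e$. Call the event {\em
inner} if $I_e$ crosses $H'$ and at least two more heavy walls on the
same side of $H'$ as $H$.

For a fixed $e$, at most six events are not inner. Indeed, at most two
have $H'$ outside $I_e$, one at each end of the segment. In the
remaining ones, $H'$ is among the first two or the last two heavy walls
crossing $I_e$, and $H'$ determines $H$. This accounts for the term
$6|S|$.

Now fix a heavy wall $H'$ among the $H_i$, belonging to a $q$-band $Q$,
and consider all inner events with this $H'$. In each of them, $H$ lies
on the side of $H'$ to which the edges of $Q$ point. Let $H''$ be the
second heavy wall on that side in the sequence $H_1,\dots,H_m$.

Take two such events, at edges $e_1$ and $e_2$. Both $H'$ and $H''$ run
over $e_1$ and $e_2$, and hence over the path from $e_1^+$ to $e_2^+$
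in $S$. In each tree $X_v$ or $X_e$ over this path, take the geodesic
which starts with the edge of $H'$ and ends with the edge of $H''$. The
labels of these geodesics form a computation of length at most $|S|$ to
which Lemma \ref{slow} applies. Therefore
$|\eta(e_1^+)-\eta(e_2^+)|\le\log|S|+1$.

So $\eta(e^+)$ takes at most $\log|S|+2$ values on our events $(e,H)$.
But $H$ is determined by $\eta(e^+)$, because it is the wall number
$\eta_Q-\eta(e^+)+1$ after $H'$ in the sequence. Summing over the at
most $h$ choices of $H'$ completes the proof.
\endproof

\subsection{Collapsing mortal walls}

Let $0<\lambda\le1$. Give the light walls of $\hat X$ width $\lambda$,
and give all other hyperplanes width $1$. Let $\hat d$ be the resulting
CAT(0) metric. Collapse all mortal walls, that is, contract the edges
dual to them in all trees $\hat X_v$ and $\hat X_e$. Denote the
resulting space by $(\bar X,\bar d)$. The following lemma is a standard
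property of hyperplane deletions; compare \cite[Section 3.1]{DMS}.

\begin{lemma}\label{collapse}
If vertices $x,y$ are separated by $M$ mortal walls, then
$\hat d(x,y)\le\bar d(x,y)+\lambda M$.
\end{lemma}

\proof Let $P$ be the combinatorial convex hull of $x,y$ in $\hat X$.
Its hyperplanes are exactly those separating $x$ from $y$. Let $\bar P$
be obtained from $P$ by collapsing its $M$ mortal walls. The
combinatorial retraction $\hat X\to P$ induces a $1$-Lipschitz map
$\bar X\to\bar P$. So the distance between $x$ and $y$ in $\bar P$ is
at most $\bar d(x,y)$.

Restore the $M$ walls one at a time. A collapsed wall divides the
complex into two convex halves, and the geodesic from $x$ to $y$
consists of a segment in each half. When the wall is restored, these
two segments can be joined by a segment of length $\lambda$.
\endproof

\section{The upper bound of the defect}\label{upper}

For $0<\lambda\le1$ we define a $G$-invariant length metric $d_\lambda$
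on $X$. Each cell is the product of an edge of some $Y_\theta$, with
coordinate $\xi\in[0,1]$, and of the interval $0\le t\le1$. Equip it
with the metric $\omega^2d\xi^2+dt^2$, where $\omega=1$ for heavy
edges, $\omega=\lambda\min(1,2t)$ for $c$-edges, and $\omega=\lambda$
for the other light edges. The space $(X,d_\lambda)$ is proper and
geodesic, and
\begin{equation}\label{scale}
\frac{\mu}{\lambda}\,d_\lambda\le d_\mu\le d_\lambda
\qquad\hbox{for }\mu\le\lambda.
\end{equation}

\begin{lemma}\label{model}
Let $r\ge2$, and let four vertices of $X$ have pairwise
$d_\lambda$-distances at most $r$. Then they can be mapped to a CAT(0)
space $(\hat X,\hat d)$ so that, for any two of them,
$$d_\lambda(x,y)\le\hat d(x,y)\le d_\lambda(x,y)+C\lambda r\log r,$$
where $C$ is an absolute constant.
\end{lemma}

\proof Join the vertices by six geodesics, and project these geodesics
to $T$. Let $S$ be the subtree formed by the edges whose midpoints are
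covered. (If there are no such edges, the four vertices lie over one
vertex of $T$, and we take any edge at that vertex.) The projection is
$1$-Lipschitz, so $|S|\le12r$. The parts of the geodesics outside $X_S$
lie in half-strips adjacent to $X_S$. The vertical retractions of these
half-strips are $1$-Lipschitz, so we may assume that the geodesics lie
in $X_S$.

Construct $\hat X$ and $\bar X$ for this $S$. There is a $1$-Lipschitz
map $\hat X\to X_S$ which contracts the hidden edges and sends the
squares over $c$-edges to the corresponding triangles. This gives the
first inequality.

All hidden edges are dual to mortal walls. So there is also a
$1$-Lipschitz map $X_S\to\bar X$, and
$\bar d(x,y)\le d_\lambda(x,y)\le r$. Heavy walls are disjoint and have
width $1$ in $\bar X$, so at most $r$ of them separate $x$ from $y$.
The second inequality now follows from Lemmas \ref{count} and
\ref{collapse}.
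\endproof

Next we let $\lambda$ depend on the scale. Put
$$\lambda(s)=\bigl(\log(s+2)\bigr)^{-3},\qquad s\ge0.$$
By (\ref{scale}), the function $s\mapsto d_{\lambda(s)}(x,y)$ is
continuous and non-increasing. Define $d(x,y)$ as the unique $s$ with
$d_{\lambda(s)}(x,y)=s$. Thus
\begin{equation}\label{iff}
d(x,y)\le s\quad\hbox{if and only if}\quad d_{\lambda(s)}(x,y)\le s.
\end{equation}

\begin{lemma}\label{metric}
The function $d$ is a proper metric on $X$, and $G$ acts geometrically
on $(X,d)$. If $d(x,y)\le R$, then
\begin{equation}\label{close}
0\le d(x,y)-d_{\lambda(R)}(x,y)\le\frac{3(R+2)}{\log(R+2)}.
\end{equation}
\end{lemma}

\proof Let $s=d(x,y)$ and $s'=d(y,z)$. Then
$$d_{\lambda(s+s')}(x,z)\le d_{\lambda(s)}(x,y)+d_{\lambda(s')}(y,z)=s+s',$$
and the triangle inequality follows from (\ref{iff}). By (\ref{scale}),
$d\le d_1\le d\log^3(d+2)$. So $d$ is a metric with the same topology
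and the same bounded sets as $d_1$. Since $d$ is $G$-invariant, the
first assertion follows.

Let $s=d(x,y)\le R$. Using (\ref{scale}) and the inequality
$1-\alpha^3\le3(1-\alpha)$ for $0\le\alpha\le1$, we get
$$0\le s-d_{\lambda(R)}(x,y)\le s\Bigl(1-\frac{\lambda(R)}{\lambda(s)}\Bigr)
\le\frac{3s}{\log(R+2)}\log\frac{R+2}{s+2}\le\frac{3(R+2)}{\log(R+2)}.$$
\endproof

\begin{lemma}\label{defect}
The space $(X,d)$ has defect $O(r^2/\log r)$.
\end{lemma}

\proof Let $r$ be large, $\lambda=\lambda(2r)$, and $d(x,y)\le r$. Let
$m$ be the midpoint of a $d_\lambda$-geodesic from $x$ to $y$. Consider
any $z$ with $d(z,x)\le r$ and $d(z,y)\le r$.

The $d_\lambda$-distances between $x,y,z,m$ are at most $2r$. By
(\ref{iff}) and (\ref{close}), they differ from the $d$-distances by
$O(r/\log r)$. Move the four points to nearby vertices and apply Lemma
\ref{model}. We get points $\hat x,\hat y,\hat z,\hat m$ of a CAT(0)
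space whose distances differ from the $d_\lambda$-distances by
$$O(1+\lambda r\log r)=O(r/\log^2r).$$

Let $m_0$ be the midpoint of $\hat x,\hat y$ in that space. It
satisfies (\ref{cn}) with $E=0$. Testing this inequality at $\hat m$,
we obtain
$$\hat d(\hat m,m_0)^2\le\tfrac12\hat d(\hat m,\hat x)^2
+\tfrac12\hat d(\hat m,\hat y)^2-\tfrac14\hat d(\hat x,\hat y)^2
=O(r^2/\log^2r).$$
Hence the distances between $\hat x,\hat y,\hat z,m_0$ differ from the
$d$-distances between $x,y,z,m$ by $O(r/\log r)$. Their squares differ
by $O(r^2/\log r)$. So the inequality (\ref{cn}) for $m_0$ and $\hat z$
implies (\ref{cn}) for $m$ and $z$, with $E=O(r^2/\log r)$.
\endproof

\section{The end of the proof}\label{end}

\begin{lemma}\label{dehn}
The Dehn function of $G$ is equivalent to $n^2\log n$.
\end{lemma}

\proof Take a loop of length $n$ in the $1$-skeleton of $X$. It lies in
some $X_S$ with $1\le|S|\le n$. A reduced diagram for this loop is a
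union of bands, each of which maps onto a reduced path in some tree
$X_e$. So no band is an annulus, and there are at most $n/2$ bands.

The top side of a band is a geodesic in a tree $X_v$ between two
vertices $x,y$ of the loop. Its length is at most the number of walls
separating $x$ from $y$. The image of the loop in $\bar X$ has at most
$n$ edges, so at most $n$ of these walls are not mortal. By Lemma
\ref{count}, the number of mortal ones is $O(n\log n)$. Thus the area
is $O(n^2\log n)$.

For the lower bound we glue copies of a computation side by side, as in
\cite{OS1}. Fix $k\in\kk$. For large $N$, the proof of Lemma \ref{conj}
gives two cyclic computations without inverse rules, leading from $u_k$
and from $v_k$ to the same word of type $qa^Npb^k$. Their lengths are
at most $C^N$ for a constant $C$. We can arrange that the first one
ends with guessing rules and the second one ends with $\gamma_1$.

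Choose $N=\lfloor\varepsilon\log n\rfloor$ with $C^N\le n$, where
$\varepsilon>0$ is a constant. By Lemma \ref{guess}, we may insert $n$
arbitrary guessing steps into the first computation right after the
exit of $M_2$. The first computation followed by the inverse of the
second one traces a path in $T$ without backtracking.

Gluing $n$ copies of the corresponding diagram side by side, we get a
disc with perimeter $O(n)$ and at least $n^2N$ cells. These cells are
distinct in $X$. Since $X$ is a contractible $2$-complex, every filling
of the same loop contains all of them.
\endproof

Lemmas \ref{conj}, \ref{metric}, \ref{defect} and \ref{dehn} prove part
(b) of Theorem \ref{main}. Part (a) was proved in Section \ref{why}.

\begin{rk}
Under the assumptions of Theorem \ref{main}(a), the centralizer of
every element $u$ is finitely generated. Indeed, apply the argument of
Section \ref{why} to an element $g$ commuting with $u$. It presents $g$
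as the label of a loop in a graph whose vertices are the conjugates of
$u$ of length at most $CL_0^2$, and whose edges are labeled by
conjugating elements of length at most $CL_0^2$. Hence $g$ is a product
of elements of the centralizer of length at most
$\exp(Cw^2(\log|g|)^{1/5})$. This is less than $|g|$ when $|g|$ is
large.
\end{rk}

\end{document}
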